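\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Af{\mathbb{A}}
\newcommand\one{\mathbf{1}}
\newcommand\dm{\mathcal{DM}_c}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\DB{\underline{\Omega}}
\newcommand\ta{\widetilde{\alpha}}
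\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\DR{DR}

\begin{document}
\title[Weight complexes and negative $K$-groups]{On weight complexes of klt varieties and negative $K$-groups of higher rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke, Popa and Shen conjectured that if an $n$-dimensional complex variety $X$ has $m$-rational singularities, then $K_{-i}(X)$ is torsion for $i\ge n-2m-1$. We prove this for all local complete intersections of dimension at most $8$, and for local complete intersections of any dimension when $n-2m\le 4$ or $m\le 1$. The variety need not be projective, and its singularities need not be isolated.

The main ingredient is a bound for weight complexes. For $a\ge 1$, the $a$-th term of the weight complex of an $n$-dimensional variety of klt type comes, up to Tate twists, from varieties of dimension at most $n-a-2$.
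\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the weights of the motive of a singular complex variety $X$ of dimension $n$. We bound these weights from below in terms of the singularities of $X$, and deduce that certain negative $K$-groups of $X$ are torsion.

We begin with the problem. By Weibel's conjecture, proved in \cite{chsw}, we have $K_{-i}(X)=0$ for $i>n$. Burke, Popa and Shen \cite{bps} predicted that each step in the hierarchy of higher rational singularities gains two more degrees, at least rationally. Namely, let $X$ have $m$-rational singularities, where $0\le m\le (n-2)/2$ (see \S\ref{shodge}; the case $m=0$ is that of rational singularities). They conjecture that
\begin{equation}\tag{$*$}
K_{-i}(X)_\Q=KH_{-i}(X)_\Q=0\qquad\text{for all } i\ge n-2m-1.
\end{equation}
They derive this from a refined form of the Bloch--Beilinson conjectures. Unconditionally, they prove the case $m=0$ when $X$ is projective or has isolated singularities. For $m=1$ they reach $i\ge n-2$, one degree short of $(*)$, for isolated singularities of klt type. They also treat several special classes, such as cones, toric varieties and quotient singularities. We know of no general result for $m\ge 2$.

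We consider local complete intersections, the setting in which $m$-rational singularities were first defined.

\begin{thmA}
Let $X$ be a complex variety of dimension $n$ that is a local complete intersection with $m$-rational singularities, $0\le m\le (n-2)/2$. Put $\nu=n-2m-1$. Then $K_{-i}(X)_\Q=KH_{-i}(X)_\Q=0$ for
$$i\ge \max\bigl(\nu,\ \min(n-3,\ 3\nu-6)\bigr).$$
In particular, $(*)$ holds if $n-2m\le 4$ or $m\le 1$. Hence it holds for every $m$ if $n\le 8$.
\end{thmA}

The groups $KH_{-i}(X)_\Q$ are controlled by the terms of degree at least $i$ of a weight complex. For projective $X$ this is the complex $P^0\to P^1\to\cdots$ of Chow motives constructed by Gillet and Soul\'e \cite{gs}, and $P^a$ comes from varieties of dimension at most $n-a$. Hodge theory shows that the complex becomes exact in the predicted range after passing to cohomology. The difficulty is to return from cohomology to motives, which one can do for motives of curves. So we have to lower the dimensions of the varieties involved. Our main structural result does this for all varieties of klt type.

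\begin{thmB}
Let $X$ be a complex projective variety of klt type of dimension $n$. With rational coefficients, its weight complex can be chosen so that for each $a\ge 1$ the term $P^a$ is a retract of a sum of Tate twists of motives of smooth projective varieties of dimension at most $n-a-2$.
\end{thmB}

In fact we prove a version of this statement for motives over $X$, which is local on $X$ (Theorem \ref{tmain}). We follow the motive along a minimal model program that starts at a resolution and ends at $X$. At each step we estimate the change at every point of the base, and then glue the estimates from strata. For this we use the Chow weight structure for relative motives \cite{heb,bon14}, together with its description by envelopes and its detection at points \cite{bi}. The estimate at a point is a version for complexes of the decomposition of the diagonal of Bloch and Srinivas \cite{bs}. The idea of following the strata of a resolution along a minimal model program is due to de Fernex, Koll\'ar and Xu \cite{dfkx}, who studied dual complexes. The minimal model program is also used in \cite{bps}; see \cite{bur} for related work.

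Theorem B gives $(*)$ for $m\le 1$. For larger $m$ we pass to hypersurfaces and split off hyperbolic quadratic forms. When the quadratic part of the equation is too small for this, we create a larger one by blowing up (\S\ref{shyper}).

We do not prove $(*)$ in general. For local complete intersections the first case left open is $n=9$, $m=2$.

\section{Preliminaries}

Here we recall the properties of relative motives that we need, and introduce several classes of motives that can be detected on strata.

\subsection{Notation}\label{snot}
\begin{itemize}
\item $K$ is a field of characteristic $0$. Schemes are separated and of finite type over $K$, and a variety is an integral scheme. From \S\ref{smmp} on, $K=\C$. For a point $x$ of a scheme, $\dim x$ is the dimension of its closure.
\item Resolutions of singularities are projective morphisms. ``Rationally connected'' means geometrically integral and geometrically rationally connected; a point qualifies.
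\item A variety is of \emph{klt type} if it is normal and is covered by open sets $U$ carrying an effective $\Q$-divisor $\Delta$ such that $(U,\Delta)$ is klt. For singularities of pairs we follow \cite{km}.
\item The \emph{envelope} of a class of objects in a triangulated category is the smallest class that contains it and $0$ and is closed under extensions and retracts.
\item $\dm(X)$ is the category of constructible motives over $X$ with rational coefficients \cite{cd}. Its unit is $\one_X$, and $M\{r\}=M(r)[2r]$. For a point $i_x:x\to X$ we put $M_x=i_x^*M$.
\item For $g:T\to\Spec K$ we put $h(T)=g_*\one_T$. Thus $h(\PP^1)=\one\oplus\one\{-1\}$.
\item For a proper morphism $f:Y\to X$ we put $C_f=\Cone(\one_X\to f_*\one_Y)$. If $X=\Spec K$ we write $\tilde h(Y)$ for it. By base change, $(C_f)_x=\tilde h(f^{-1}(x))$.
\item A Chow motive over $K$ has \emph{niveau} $\le d$ if it is a retract of a finite sum of motives $h(P)\{r\}$, with $P$ smooth projective, $\dim P\le d$ and $r\in\Z$. For $d<0$ this means that it is zero. These motives generate a thick subcategory $\cN_d\subset\dm(K)$.
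\end{itemize}

\subsection{On relative motives and their weights}

\begin{theorem}\label{tknown}
\begin{enumerate}
\item The categories $\dm(-)$ carry the six operations. They satisfy base change, localization, purity, Verdier duality and continuity, and they have Thom and Chern classes.
\item Let $q:Y\to X$ be finite and surjective. If $q$ is \'etale, every $M\in\dm(X)$ is a retract of $q_*q^*M$. If $q$ is the quotient by a finite group, $\one_X$ is a retract of $q_*\one_Y$.
\item $\dm(X)$ has a bounded weight structure with the following halves. The class $w_{\le 0}$ is the envelope of the objects $g_!\one_T\{r\}[-a]$. The class $w_{\ge0}$ is the envelope of the objects $g_*\one_T\{r\}[a]$ with $T$ smooth over $K$. In both cases $g:T\to X$, $r\in\Z$ and $a\ge 0$.

In particular $\Hom(w_{\le c},w_{\ge c+1})=0$, where $w_{\le c}=w_{\le0}[c]$ and $w_{\ge c}=w_{\ge 0}[c]$. Over a field the heart consists of Chow motives.
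\item $KH_{-i}(X)_\Q\cong\bigoplus_{r}\Hom(\one_X,\one_X\{r\}[i])$. Hence this group vanishes if $\one_X\in w_{\ge 1-i}$.
\item For $K=\C$ there are realization functors from $\dm(X)$ to the bounded derived category of mixed Hodge modules on $X$. They commute with the six operations.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2) see \cite{cd}. For (3) see \cite{heb,bon14}; the description by envelopes is \cite[Theorem 2.2.1]{bi}. The formula in (4) follows from the representability of $KH$ \cite{cis} and the rational splitting of the $K$-theory spectrum \cite[\S14.1]{cd}; the vanishing follows since $\one_X\in w_{\le0}$. For (5) see \cite{tub}.
\end{proof}

\begin{rema}\label{rstrata}
1. Let $j_l:X_l\to X$ be a stratification. By localization, any $M\in\dm(X)$ is an iterated extension of the objects $j_{l*}j_l^!M$, and also of the objects $j_{l!}j_l^*M$.

2. Let $\iota:T'\to T$ be an immersion into a smooth scheme. Stratify $T'$ by smooth connected affine schemes $t_l:T_l\to T'$, of codimension $c_l$ in $T$. By part 1 and purity, $\iota^!\one_T$ is an iterated extension of the objects $t_{l*}\one_{T_l}\{-c_l\}$.
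\end{rema}

\subsection{Some envelopes and their detection at points}

\begin{definition}
Let $e\in\Z$ and $t\ge 0$. Below $g:T\to X$ runs through morphisms of schemes, and $r,a$ through integers.
\begin{enumerate}
\item $\cA^t_e(X)$ is the envelope of the objects $g_*\one_T\{r\}[-a]$ with $T$ smooth over $K$ and $a\le\max(t,\,e-\dim T)$.
\item $\cB_e(X)$ is the envelope of the objects $g_!\one_T\{r\}[-a]$ with $a\le e-\dim T$.
\item $\cI(X)$ is the envelope of the objects $g_!\one_T\{-r\}[a]$ with $r\ge 1$.
\end{enumerate}
\end{definition}

Thus $\cA_e^t$ contains $w_{\ge -t}$, with equality if $e\le t$. We have $\cB_e[-1]=\cB_{e+1}$, and $\cI(X)$ is a thick subcategory. The classes $\cB_e$ and $\cI$ are stable under the functors $f_!$.

\begin{lemma}\label{lgen}
Let $g:T\to X$ be a morphism with $\dim T\le d$. Let $p:P\to X$ run through proper morphisms with $P$ smooth over $K$; if $X=\Spec K$, we take $P$ projective.
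\begin{enumerate}
\item $g_!\one_T$ lies in the envelope of the objects $p_*\one_P[-b]$ with $b\ge0$ and $\dim P\le d-b$.
\item If $T$ is smooth, $g_*\one_T$ lies in the envelope of the objects $p_*\one_P\{-r\}[b]$ with $r,b\ge 0$ and $\dim P\le d$.
\item $\cB_e\subset\cA_e^t$. The classes $\cA_e^t$ are stable under all $f_*$, and under $f^!$ if $f$ is an immersion or is \'etale.
\item If $u:X'\to X$ is \'etale and surjective and $u^*M\in\cA_e^t(X')$, then $M\in\cA_e^t(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1, 2. We use induction on $d$. By Remark \ref{rstrata} we can assume that $T$ is smooth and affine. Embed it as a dense open subset of some $P$ as in the statement, with complement $\iota:D\to P$. Then $g_!\one_T$ is an extension of $p_*\one_P$ and $(p\iota)_!\one_D[-1]$. Similarly, $g_*\one_T$ is an extension of $p_*\one_P$ and $(p\iota)_*\iota^!\one_P[1]$. Since $\dim D<d$, the inductive assumption and Remark \ref{rstrata}(2) conclude the argument.

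3. The inclusion follows from assertion 1. Stability under $f_*$ is clear. Stability under $f^!$ follows from base change and Remark \ref{rstrata}(2).

4. Stratify $X$ so that $u$ is finite over each stratum $X_l$. By Theorem \ref{tknown}(2) and assertion 3, we have $j_l^!M\in\cA^t_e(X_l)$. Now apply Remark \ref{rstrata}(1).
\end{proof}

The next statement adapts \cite[Proposition 2.2.3]{bi} to our classes.

\begin{lemma}\label{lpoints}
Let $M\in\dm(X)$.
\begin{enumerate}
\item If $M_x\in\cB_{e-\dim x}(x)$ for every point $x$, then $M\in\cB_e(X)$. Here the dimensions in the definition of $\cB(x)$ are taken over the residue field of $x$.
\item Let $K=\C$. Then $M\in\cI(X)$ if and only if $M_x\in\cI(x)$ for every closed point $x$.
\item Let $K=\C$. If $i_x^!M\in w_{\ge c}$ for every closed point $x$, then $M\in w_{\ge c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We can assume that $X$ is reduced. Let $\eta$ be a generic point. Membership of $M_\eta$ in an envelope is witnessed by finitely many generators, triangles and retractions. By continuity they extend to an irreducible open neighbourhood $j:U\to X$ of $\eta$. After shrinking $U$, the dimension of each scheme $T$ involved has increased by exactly $\dim\eta$. Hence $j_!j^*M\in\cB_e(X)$, and we conclude by Noetherian induction.

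2, 3. The same argument shows that membership in $\cI$, or in $w_{\le c}$, is detected by the objects $M_x$ for all points $x$. Both classes are stable under pullback.

Membership in them also descends along a field extension $L/L_0$. Indeed, by continuity it descends to a smooth $L_0$-variety. We restrict to a closed point of that variety and apply Theorem \ref{tknown}(2).

Now $X$ and $M$ come from $X_0$ and $M_0$ defined over a countable subfield of $\C$. Every point of $X_0$ is the image of a closed point of $X$. So if $M_x$ lies in one of the two classes for all closed $x$, then so does $M_0$, and hence so does $M$.

This proves assertion 2. Assertion 3 follows by Verdier duality, which exchanges $i_x^!$ with $i_x^*$ and $w_{\ge c}$ with $w_{\le -c}$.
\end{proof}

\subsection{Terms of weight complexes}\label{sterms}

In this subsection we work in $\dm(K)$. The letter $\cC$ denotes a class of Chow motives closed under finite sums and retracts. The arguments are standard for weight structures; cf.\ \cite{bon10}.

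\begin{definition}
\begin{enumerate}
\item We say that \emph{the weight $c$ term of $M$ lies in $\cC$} if $M$ belongs to the envelope of $w_{\le c-1}\cup\cC[c]\cup w_{\ge c+1}$.
\item A \emph{cover} of $M\in w_{\ge c}$ is a morphism $u:P[c]\to M$, with $P$ a Chow motive, whose cone lies in $w_{\ge c+1}$. Equivalently, every morphism $Q[c]\to M$ with $Q$ a Chow motive factors through $u$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lterms}
\begin{enumerate}
\item If $M\in w_{\ge c}$ and its weight $c$ term lies in $\cC$, then $M$ has a cover $P[c]\to M$ with $P\in\cC$.
\item Let $(\cC_c)_{c\in\Z}$ be an increasing family. Suppose that the weight $c$ term of $M$ lies in $\cC_c$ for every $c$. Then $M$ is an iterated extension of objects $P_c[c]$ with $P_c\in\cC_c$, taken in the order of increasing $c$. So the $P_c$ form a weight complex of $M$.
\item If $M\in\cA_e^t(K)$ and $c<-t$, then the weight $c$ term of $M$ has niveau $\le e+c$.
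\end{enumerate}
\end{lemma}
\begin{proof}
1. Consider the objects $\tilde M$ that fit into triangles
$$N\to\tilde M\to A,\qquad N'\to N\to P[c],$$
with $N'\in w_{\le c-1}$, $P\in\cC$ and $A\in w_{\ge c+1}$. Each of the classes $w_{\le c-1}$, $\cC[c]$, $w_{\ge c+1}$ is closed under extensions. By orthogonality, extensions of their objects taken in the wrong order split. So the objects $\tilde M$ form a class closed under extensions, and $M$ is a retract of one of them.

Since $\Hom(N',M)=0$, the composite $N\to\tilde M\to M$ factors through $P[c]$. Every morphism $Q[c]\to\tilde M$ factors through $N$. Hence $P[c]\to M$ is a cover.

2. Let $M\in w_{\ge c}\cap w_{\le c'}$, and take a cover $P_c[c]\to M$ with $P_c\in\cC_c$. If $c=c'$, then $M$ is a retract of $P_c[c]$. Otherwise the cone lies in $w_{\ge c+1}\cap w_{\le c'}$. It is an extension of $M$ and $P_c[c+1]$, so it satisfies the hypothesis. We conclude by induction on $c'-c$.

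3. Apply Lemma \ref{lgen}(2) to the generators of $\cA^t_e(K)$.
\end{proof}

\section{On the weights of varieties of klt type}

In this section we prove Theorem B. We first show that the fibres of the morphisms occurring in a minimal model program have reduced motives in $\cI$. This gains one dimension for each fibre, and two dimensions for the generic fibre of a contracted divisor.

\subsection{Decomposing the diagonal}

Call a proper morphism $f:Y\to X$ \emph{acyclic} if $C_f\in\cI(X)$. For a proper morphism $g:Y'\to Y$ there is a triangle
\begin{equation}\label{ecomp}
C_f\to C_{fg}\to f_*C_g.
\end{equation}
So if $g$ is acyclic, then $f$ is acyclic if and only if $fg$ is. We start with a relative form of the argument of \cite{bs}.

\begin{lemma}\label{lbs}
A projective morphism $f:Y\to X$ of smooth varieties with rationally connected generic fibre is acyclic.
\end{lemma}
\begin{proof}
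Choose $X'\to Y$ with $X'$ smooth and $X'\to X$ projective, surjective and generically finite. Restriction to $X'$, followed by the Gysin map and division by the degree, gives a retraction of $\one_X\to f_*\one_Y$. So $C_f$ is the image of an idempotent $\varepsilon$ of $f_*\one_Y$ that kills $\one_X$.

Let $L$ be the function field of $Y$, and put $Y_L=Y\times_X\Spec L$. The adjoint $f^*f_*\one_Y\to\one_Y$ of $\varepsilon$ restricts at the generic point to an element of $\Hom(h(Y_L),\one)=CH_0(Y_L)_\Q$. It has degree $0$, because $\varepsilon$ kills $\one_X$. Since $Y_L$ is rationally connected, this element vanishes.

By continuity, the composite of $\varepsilon$ with $f_*\one_Y\to f_*j_*\one_U$ is zero for some dense open $j:U\to Y$. So $C_f$ is a retract of $f_*\iota_*\iota^!\one_Y$, where $\iota$ is the inclusion of $Y\setminus U$. This object lies in $\cI(X)$ by Remark \ref{rstrata}(2) and Lemma \ref{lgen}(2).
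\end{proof}

The next lemma trades a Tate twist for a dimension. Statements of this kind can be found in \cite{via} for Chow motives and in \cite{bon18} for the dimension filtration.

\begin{lemma}\label{ldrop}
Let $\phi:\Z\to\Z$ be non-decreasing and let $M\in\cI(K)$. Suppose that for every $c$ the weight $c$ term of $M$ lies among the retracts of motives $h(P)$, with $P$ smooth projective of dimension $\le\phi(c)$. Then $M$ lies in the envelope of the objects $h(V)\{-1\}[c]$, with $V$ smooth projective of dimension $\le\phi(c)-1$.

If $M$ is a Chow motive, it is a retract of a single such object with $c=0$.
\end{lemma}
\begin{proof}
Let $M\in w_{\ge c}\cap w_{\le c'}$. By Lemma \ref{lterms}(1) there is a cover $u:h(P)[c]\to M$ with $\dim P\le\phi(c)$. By Lemma \ref{lgen}(1), the class $\cI(K)$ is the envelope of the shifts of motives $h(P')\{-1\}$ with $P'$ smooth projective. So there is also a cover $u':h(P')\{-1\}[c]\to M$.

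The cover $u'$ factors through $u$, by means of a morphism $h(P')\{-1\}\to h(P)$. For each component $P_l$ of $P$ this morphism is given by a cycle of dimension $\dim P_l-1$ on $P'\times P_l$. Let $V$ be the disjoint union of resolutions of the components of these cycles. Then the morphism factors through $h(V)\{-1\}$.

We obtain a morphism $h(V)\{-1\}[c]\to M$ through which $u'$ factors, so it is a cover too. If $c=c'$, then $M$ is a retract of its source. Otherwise its cone lies in $w_{\ge c+1}\cap w_{\le c'}$. The cone satisfies the hypotheses, because $h(V)\{-1\}$ is a retract of $h(V\times\PP^1)$. We conclude by induction on $c'-c$.
\end{proof}

\begin{lemma}\label{lfibre}
Let $F$ be a projective $K$-scheme of dimension $d\ge1$ with $\tilde h(F)\in\cI(K)$.
\begin{enumerate}
\item $\tilde h(F)\in\cB_{d-1}(K)$.
\item If $F$ is rationally connected and $d\ge 2$, then $h(F)\in\cN_{d-2}$.
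\end{enumerate}
\end{lemma}
\begin{proof}
1. By Lemma \ref{lgen}(1), we can apply Lemma \ref{ldrop} with $\phi(c)=d+c$.

2. Let $F'\to F$ be a resolution. By Lemma \ref{lbs}, $\tilde h(F')\in\cI(K)$. Hence the cone of $h(F)\to h(F')$ lies in $\cI(K)$. By localization it is also the cone of $h(\Sigma)\to h(\Sigma')$, for closed subschemes $\Sigma\subset F$ and $\Sigma'\subset F'$ of dimension $<d$. Lemma \ref{ldrop} with $\phi\equiv d-1$ shows that it lies in $\cN_{d-2}$.

It remains to treat $F'$. A zero-cycle of degree $1$ with rational coefficients gives a decomposition $h(F')=\one\oplus\one\{-d\}\oplus N$, where $N\cong N^\vee\{-d\}$ and $N\in\cI(K)$. By Lemma \ref{ldrop}, $N$ is a retract of some $h(V)\{-1\}$ with $\dim V\le d-1$. Multiplying the components of $V$ by projective spaces, we can assume that they all have dimension $d-1$.

Dualizing, we see that $N$ is also a retract of $h(V)^\vee\{1-d\}=h(V)$. A second application of Lemma \ref{ldrop} gives $N\in\cN_{d-2}$.
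\end{proof}

\subsection{The minimal model program and acyclicity}\label{smmp}

\begin{proposition}\label{pmmp}
Let $(X,\Delta)$ be a quasi-projective klt pair of dimension $n\ge2$.
\begin{enumerate}
\item There are $\Q$-factorial varieties $Y_0,\dots,Y_s$ of klt type with projective birational morphisms $\pi_k:Y_k\to X$, such that $Y_0$ is smooth and $\pi_s$ is small. Each step is either a divisorial contraction $g:Y_k\to Y'=Y_{k+1}$ or a flip $Y_k\xrightarrow{g}Y'\xleftarrow{g^+}Y_{k+1}$ over $X$. The morphisms $g$ and $g^+$ have relative Picard number $1$, and $Y'$ is of klt type.
\item This sequence can be chosen with the following property. If a prime divisor $S\subset Y_k$ is exceptional over $X$, then $S$ and $g(S)$ are of klt type, and the generic fibre of $S\to g(S)$ is rationally connected.
\item For each closed point $x\in X$ there is a projective birational morphism $Y\to X$, with $Y$ $\Q$-factorial of klt type, whose reduced fibre over $x$ is a rationally connected variety of klt type of dimension $n-1$.
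\end{enumerate}
\end{proposition}
\begin{proof}
1. Take a log resolution $\pi_0$ whose exceptional locus is a reduced divisor $E$. Put $\Gamma=E+(\pi_0)^{-1}_*\Delta$. Then $K_{Y_0}+\Gamma$ is $\Q$-linearly equivalent over $X$ to an effective divisor $G$ with support $E$.

Run the $(K_{Y_0}+\Gamma)$-minimal model program with scaling over $X$. It is also a program for the klt pair $(Y_0,\Gamma-\epsilon G)$ with $\epsilon>0$ small, so it terminates \cite{bchm}. By the negativity lemma it contracts all of $G$. The remaining claims are standard \cite{km}.

2. The pair $(Y_k,\Gamma_k)$ is $\Q$-factorial and dlt, and $S\subset\lfloor\Gamma_k\rfloor$. Put $\Theta=S+(1-\delta)(\Gamma_k-S)$ with $\delta>0$ small. Then $(Y_k,\Theta)$ is plt and $-(K_{Y_k}+\Theta)$ is $g$-ample. By adjunction, $S$ is of klt type.

Choose a general ample $\Q$-divisor $H$ such that $(Y_k,\Theta+H)$ is plt, $\lfloor\Theta+H\rfloor=S$, and $K_{Y_k}+\Theta+H$ is a pullback from $Y'$. Then $g(S)$ is the only lc centre of the lc pair $(Y',g_*(\Theta+H))$. A minimal lc centre is of klt type, by Kawamata's subadjunction theorem in the form of \cite{fg}.

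If $S$ is not contracted, then $S\to g(S)$ is birational. If it is contracted, the general fibre of $S\to g(S)$ is connected and is a klt log Fano variety. So it is rationally connected \cite{zha,hm}.

3. By \cite[Lemma 1]{xu} there is a projective birational morphism $Y''\to X$ whose exceptional locus is a $\Q$-Cartier prime divisor $S''$ lying over $x$, with the following properties. The divisor $-S''$ is relatively ample, and $(Y'',S''+\Delta'')$ is plt, where $\Delta''$ is the strict transform of $\Delta$. Thus $S''$ is a klt log Fano variety, and it is rationally connected.

Let $Y\to Y''$ be a small $\Q$-factorialization \cite{bchm}. Since $S''$ is $\Q$-Cartier, its preimage equals its strict transform. This variety is birational to $S''$, and it is of klt type by adjunction.
\end{proof}

\begin{proposition}\label{pacyclic}
A projective morphism $f:Y\to X$ of varieties of klt type with rationally connected generic fibre is acyclic.
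\end{proposition}
\begin{proof}
We use induction on $n=\dim Y$. By Lemma \ref{lbs} and \eqref{ecomp}, applied to compatible resolutions of $X$ and $Y$, it suffices to prove that a resolution $\pi$ of an $n$-dimensional variety $X$ of klt type is acyclic.

Any two resolutions are dominated by a third. So, by the same two facts, the condition $(C_\pi)_x\in\cI(x)$ does not depend on $\pi$. By Lemma \ref{lpoints}(2) we can assume that $X$ is affine and carries a klt pair. We can also assume that $n\ge2$.

Suppose first that $X$ is $\Q$-factorial. Then the morphism $\pi_s$ of Proposition \ref{pmmp}(1) is an isomorphism, so it is enough to show that all $g$ and $g^+$ are acyclic.

As $X$ is $\Q$-factorial, $Y_k$ carries an effective $\pi_k$-exceptional divisor whose negative is $\pi_k$-ample. Some component $S$ of this divisor is negative on all curves contracted by $g$. Then $S$ contains the exceptional locus of $g$, and $S=g^{-1}(g(S))$ as sets. Hence $C_g$ is the direct image of $C_{g|_S}$, where $g|_S:S\to g(S)$. The latter morphism is acyclic by Proposition \ref{pmmp}(2) and the inductive assumption.

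The same argument applies to $g^+$ and a suitable exceptional divisor $S^+\subset Y_{k+1}$. Here $g^+(S^+)$ is of klt type, since it is the image under $g$ of the strict transform of $S^+$.

For general $X$, fix a closed point $x$ and take $\mu:Y\to X$ as in Proposition \ref{pmmp}(3). By the inductive assumption $(C_\mu)_x\in\cI(x)$. A resolution $\rho$ of $Y$ is acyclic by the case just treated. Hence $(C_{\mu\rho})_x\in\cI(x)$, and Lemma \ref{lpoints}(2) concludes the proof.
\end{proof}

\subsection{The bound for weight complexes}

For any scheme $X$ of dimension $n$ we have $\one_X\in\cB_n(X)\subset\cA^0_n(X)$. Singularities of klt type improve this by two.

\begin{theorem}\label{tmain}
If $X$ is a complex variety of klt type of dimension $n$, then $\one_X\in\cA^0_{n-2}(X)$.
\end{theorem}
\begin{proof}
We use induction on $n$. If $n\le 1$, then $X$ is smooth and $\one_X\in w_{\ge0}$. By Lemma \ref{lgen}(4) we can assume that we are in the setting of Proposition \ref{pmmp}. We show that $\pi_{k*}\one\in\cA^0_{n-2}(X)$ for all $k$. This holds for $k=0$, since $Y_0$ is smooth.

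We begin with two observations on a projective birational morphism $g:Y\to Y'$ of varieties of klt type that are projective over $X$.

(i) Suppose that $C_g\in\cB_{n-3}(Y')$. Then both $C_g$ and $C_g[-1]$ lie in $\cB_{n-2}\subset\cA^0_{n-2}$. So the direct image of $\one_Y$ on $X$ lies in $\cA^0_{n-2}(X)$ if and only if that of $\one_{Y'}$ does.

(ii) Let $y\in Y'$ and $F=g^{-1}(y)$. If $\dim F=0$, then $g$ is an isomorphism over $y$ and $(C_g)_y=0$. If $\dim F\ge1$ and $\dim y+\dim F\le n-2$, then $(C_g)_y\in\cB_{n-3-\dim y}(y)$, by Proposition \ref{pacyclic} and Lemma \ref{lfibre}(1).

If $g$ is small, then (ii) applies at every point. So $C_g\in\cB_{n-3}(Y')$ by Lemma \ref{lpoints}(1). By (i), this takes care of the flips and of the final morphism $\pi_s$.

Now let $g:Y_k\to Y'$ contract a divisor $S$ onto $Z$. Let $\eta$ be the generic point of $Z$, and let $F$ be the fibre of $S$ over $\eta$. Put $d=\dim F=n-1-\dim Z$. Since $S$ is irreducible, (ii) applies at every point other than $\eta$.

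\emph{The case $d\ge2$.} By the inductive assumption, $\one_S\in\cA^0_{n-3}(S)$. Pushing forward to $Z$ and restricting to $\eta$ gives $h(F)\in\cA^0_{d-2}(\eta)$. By Lemma \ref{lterms}(3), for $c<0$ the weight $c$ term of $\tilde h(F)$ has niveau $\le d-2+c$. The same holds for $c\ge0$, by Proposition \ref{pacyclic} and Lemma \ref{lfibre}(2).

So Lemma \ref{lterms}(2) gives $(C_g)_\eta=\tilde h(F)\in\cB_{d-2}(\eta)$, and $d-2=n-3-\dim\eta$. Hence $C_g\in\cB_{n-3}(Y')$, and (i) applies.

\emph{The case $d=1$.} Here $F$ is a smooth conic, so $(C_g)_\eta=\one\{-1\}$. We split this piece off. Choose $l>0$ such that $lS$ is Cartier. Pulling back the Thom class of $\mathcal O(lS)$ along its canonical section gives a morphism $\one_S\{-1\}\to\one_{Y_k}$; here we omit direct images along closed immersions. Its restriction to $S$ is the first Chern class of $\mathcal O(lS)|_S$. Consider the composite
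$$\one_Z\{-1\}\to g_*\one_S\{-1\}\to g_*\one_{Y_k}\to C_g.$$
At $\eta$ it is multiplication by the degree of $\mathcal O(lS)$ on $F$, which is not zero. So it is an isomorphism over a dense open subset $j:Z^\circ\to Z$.

Put $N=j_!\one_{Z^\circ}\{-1\}$ and $C'=\Cone(N\to C_g)$. Then $N[1]\in\cB_{n-3}(Y')$. The object $C'$ vanishes on $Z^\circ$ and agrees with $C_g$ at all other points, so $C'\in\cB_{n-3}(Y')$ by (ii). The octahedral axiom gives a triangle
$$\one_{Y'}\to\Cone(N\to g_*\one_{Y_k})\to C'.$$
Thus $\one_{Y'}$ is an iterated extension of $C'[-1]$, $g_*\one_{Y_k}$ and $N[1]$. The direct images of all three on $X$ lie in $\cA^0_{n-2}(X)$.
\end{proof}

\begin{rema}
1. Theorem B follows. Indeed, $h(X)\in\cA^0_{n-2}(\C)$ by Lemma \ref{lgen}(3). Apply parts 3 and 2 of Lemma \ref{lterms}, taking for $\cC_c$ the motives of niveau $\le n-2+c$ if $c<0$, and all Chow motives if $c\ge0$.

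2. For the same reason $i_x^!\one_X\in\cA^0_{n-2}(\C)$ for every closed point $x$. This is the form in which we will use the theorem.
\end{rema}

\section{Applications to negative $K$-groups}

We now prove Theorem A. Throughout, $X$ is a complex variety of dimension $n$, and $0\le m\le (n-2)/2$.

\subsection{From Hodge weights to Chow weights}\label{shodge}

Let $\DB_X^p$ be the Du Bois complexes of $X$, and let $\mathbf D=R\mathcal{H}om(-,\omega_X^\bullet[-n])$. There are natural morphisms
$$\Omega_X^p\to\DB_X^p\to\mathbf D(\DB_X^{n-p}).$$
One says that $X$ satisfies condition $D_m$ if the second one is an isomorphism for $p\le m$ \cite{pp}. A local complete intersection is \emph{$m$-rational} if the composite is an isomorphism for $p\le m$. In that case both morphisms are isomorphisms for $p\le m$, and the singular locus has codimension at least $2m+2$ \cite{mp2,cdm1}. Such a variety has rational Gorenstein singularities, so it is of klt type.

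The following lemma is a local form of the weight bounds in \cite{pp,bps}. We use the theory of mixed Hodge modules \cite{sai90}.

\begin{lemma}\label{lhodge}
If $X$ satisfies $D_m$, the complex $\Q_X^H$ has weights $\ge 2m+2-n$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the cone of the natural morphism $\psi:\Q^H_X[n]\to\mathbb D(\Q_X^H[n])(-n)$. Up to a shift, $\gr^F_{-p}\DR(\psi)$ is the morphism $\DB^p_X\to\mathbf D(\DB_X^{n-p})$; see \cite{pp,dor}. Hence
\begin{equation}\label{egr}
\gr^F_{-p}\DR(\mathcal K)=0\quad\text{for all } p\le m.
\end{equation}
By duality and strictness, \eqref{egr} says that $F_m$ vanishes on the right $\mathcal D$-modules underlying the cohomology objects of $\mathbb D\mathcal K$. So \eqref{egr} passes to all subquotients of the cohomology objects of $\mathcal K$.

Let $\mathcal S$ be a simple subquotient of $\cH^j(\Q^H_X[n])$, of weight $w$. Then $j\le0$, and we must show that $w\ge j+2m+2$. This is clear if $w\ge n+j$.

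If $w<n+j$, then $\mathcal S$ is a subquotient of $\cH^{j-1}\mathcal K$, because the target of $\psi$ has weights $\ge n$. On a dense smooth open subset of its support, $\mathcal S$ is given by a variation of Hodge structure $\mathcal V$ of weight $\le w$. Let $p$ be minimal with $\gr_F^p\mathcal V\ne0$. Then $\gr^F_{-p}\DR(\mathcal S)\ne0$, so $p\ge m+1$. By Hodge symmetry, $w\ge 2m+2$.
\end{proof}

\begin{lemma}\label{lsplit}
Let $\delta:Q\to P$ be a morphism of Chow motives over $\C$, where $P$ has niveau $\le1$ and $Q$ has niveau $\le3$. If $\delta$ is surjective on cohomology, it has a section.
\end{lemma}
\begin{proof}
Morphisms between $P$ and $Q$, and endomorphisms of $P$, are given by cycles on varieties of dimension $\le4$. For these, homological and numerical equivalence agree \cite{lie}. So the algebra $R$ of endomorphisms of $P$ modulo homological equivalence is semisimple \cite{jan}.

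The image of $\delta\circ\Hom(P,Q)$ in $R$ is a right ideal, hence equals $\varepsilon R$ for an idempotent $\varepsilon$. Then $(1-\varepsilon)\delta\sigma$ is homologically trivial for every $\sigma:P\to Q$. So $(1-\varepsilon)\delta$ is numerically trivial, and therefore homologically trivial. As $\delta$ is surjective on cohomology, $\varepsilon=1$.

Thus $1-\delta\sigma$ is homologically trivial for some $\sigma$. It is nilpotent, since motives of curves are finite-dimensional \cite{kim}. Hence $\delta\sigma$ is invertible.
\end{proof}

\begin{lemma}\label{lcons}
Let $M\in\dm(\C)$ and $i\in\Z$. Suppose that the weight $c$ term of $M$ has niveau $\le1$ for $c\le -i$, and niveau $\le3$ for $c=1-i$. Suppose also that $H^k(M)$ has weights $>k-i$ for all $k$. Then $M\in w_{\ge1-i}$.
\end{lemma}
\begin{proof}
The weight structure is bounded, so it suffices to show that $M\in w_{\ge c}$ with $c\le-i$ implies $M\in w_{\ge c+1}$.

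By Lemma \ref{lterms}(1) there is a cover $u:P[c]\to M$ with $P$ of niveau $\le1$. Its cone $M'$ is an extension of $M$ and $P[c+1]$. So $M'$ has a cover $Q[c+1]\to M'$ with $Q$ of niveau $\le3$, whose cone $M''$ lies in $w_{\ge c+2}$. The composite $Q[c+1]\to M'\to P[c+1]$ defines $\delta:Q\to P$ with $u\circ\delta[c]=0$.

The group $H^{k+c}(P)$ is pure of weight $k+c$, so it maps to zero in $H^k(M)$. Hence $H^{k-1}(M')\to H^{k+c}(P)$ is surjective. Since $H^{k-1}(M'')$ has weights $>k+c$, it follows that $\delta$ is surjective on $H^{k+c}$. This holds for all $k$.

By Lemma \ref{lsplit}, $\delta$ has a section, and so $u=0$. Therefore $M$ is a retract of $M'\in w_{\ge c+1}$.
\end{proof}

\begin{proposition}\label{pweights}
Let $X$ satisfy $D_m$, and let $i\ge n-2m-1$. Then $\one_X\in w_{\ge1-i}$ in each of the following cases.
\begin{enumerate}
\item $X$ is of klt type and $i\ge n-3$.
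\item $\one_X\in\cA^1_{i+1}(X)$ and $i\ge3$.
\item $i_x^!\one_X\in\cN_1$ for every closed point $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lpoints}(3) it suffices to apply Lemma \ref{lcons} to $M=i_x^!\one_X$ for each closed point $x$. The functor $i_x^!$ does not decrease the weights of mixed Hodge modules. So the condition on $H^k(M)$ follows from Lemma \ref{lhodge} and Theorem \ref{tknown}(5).

The condition on terms is clear in case 3. In case 2 it follows from Lemmas \ref{lgen}(3) and \ref{lterms}(3). In case 1 it follows in the same way from Theorem \ref{tmain}, except for the term of weight $0$ when $i=1$. Then $n\le 4$, and we use the general fact that
\begin{equation}\label{ecostalk}
i_x^!\one_X\in\cN_{n-1}.
\end{equation}
To see it, note that $\one_X$ lies in the thick subcategory generated by the objects $p_*\one_P$, where $P$ is either a resolution of $X$ or is smooth of dimension $<n$. In both cases $\dim p^{-1}(x)<n$. Now apply base change, Remark \ref{rstrata}(2) and Lemma \ref{lgen}(2).
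\end{proof}

\subsection{Lowering the dimension of a hypersurface}\label{shyper}

A \emph{germ in $N$ variables} is a regular function $f$ near a closed point $0$ of a smooth $N$-dimensional variety, with $f(0)=0$. We consider germs up to \'etale equivalence. Let $\ta(f)$ be the minimal exponent of $f$ at $0$, with the convention $\ta(0)=0$. We use the following known facts.
\begin{itemize}
\item[(E1)] $\min(1,\ta(f))$ is the log canonical threshold of $f$. The hypersurface $\{f=0\}$ is $m$-rational near $0$ if and only if $\ta(f)>m+1$ \cite{sai93,mp2}.
\item[(E2)] $\ta(z^2+f)=\ta(f)+\frac12$ for a new variable $z$ \cite{sai94}.
\item[(E3)] The minimal exponent does not increase if we restrict $f$ to a smooth subvariety through $0$, or replace $f$ by its homogeneous part of lowest degree \cite[Theorem E]{mp1}.
\item[(E4)] Let $f$ be singular at $0$, and give the coordinates positive weights. If every monomial of $f$ has weight $\ge1$, then $\ta(f)$ is at most the sum of the weights \cite[Proposition 2.1]{cdm2}.
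\end{itemize}
If the Hessian of a singular germ $f$ has rank $\ge2$, then the Morse lemma with parameters shows that $f$ is equivalent to $uv+f'$, for a germ $f'$ in $N-2$ variables. We call the passage from $f$ to $f'$ a \emph{splitting}. By (E2) it lowers $\ta$ by $1$.

We say that $f$ has \emph{level} $\le e$ if $\one_U\in\cA^1_e(U)$ for some neighbourhood $U$ of $0$ in $\{f=0\}$. By Lemma \ref{lgen}(3,4), this depends only on the \'etale equivalence class. Every germ in $N$ variables has level $\le N-1$. If $\ta(f)>1$, it has level $\le N-3$ by Theorem \ref{tmain}.

\begin{lemma}\label{lsusp}
Let $f=uv+f'$, and let $X$ and $X'$ be the zero loci of $f$ and $f'$.
\begin{enumerate}
\item If $f'$ has level $\le e$, then so does $f$.
\item If $i_0^!\one_{X'}\in\cN_1$, then $i_0^!\one_X\in\cN_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f'$ be defined on a smooth variety $Y$, which we shrink as needed. Then $X$ is open in
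$$\bar X=\{uv+f'w^2=0\}\subset\PP^2\times Y.$$
Let $p:\bar X\to Y$ be the projection. Embed $X'$ by $\iota:X'\to\bar X$ as the locus $u=v=0$, with open complement $j:V\to \bar X$. The scheme $V$ is smooth, being covered by the two copies $\{u\neq0\}$ and $\{v\ne0\}$ of $\Af^1\times Y$. We have a triangle
$$p_*j_*\one_V[-1]\to p_*\iota_*\iota^!\one_{\bar X}\to p_*\one_{\bar X}.$$
The scheme $\bar X$ is stratified by $\{u\ne0\}\cong\Af^1\times Y$, by $\{u=0\ne w\}\cong\Af^1\times X'$ and by $\{u=w=0\}\cong Y$. So $p_*\one_{\bar X}$ is an iterated extension of $\one_Y\{-1\}$, $\one_{X'}\{-1\}$ and $\one_Y$.

1. The first term of the triangle lies in $w_{\ge-1}$ and the third lies in $\cA^1_e(Y)$. Since $p\iota$ is a closed immersion, $\iota^!\one_{\bar X}\in\cA^1_e(X')$. Finally, $\one_{\bar X}$ is an extension of $\iota_*\iota^!\one_{\bar X}$ and $j_*\one_V$.

2. Apply $i_0^!$ to the triangle. The intersection of the two charts of $V$ lies over $Y\setminus X'$. So by Mayer--Vietoris, $i_0^!p_*j_*\one_V$ is a sum of two Tate motives. The third term lies in $\cN_1$ by assumption.
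\end{proof}

We will also need to lower the level of some germs whose Hessian has rank $1$. This requires a lemma on cubic forms. Below, $l,l_1,l_2,\dots$ denote linear forms. Call a cubic form \emph{thin} if it lies in an ideal of one of the types
$$(l_1,l_2),\qquad (l_1)+(l_2,l_3)^2,\qquad (l_1)+(l_2,l_3,l_4)^3.$$
The restriction of a thin form to a linear subspace is thin. The \emph{rank} of a double point of a hypersurface is the rank of the Hessian of a local equation.

\begin{lemma}\label{lcubic}
Let $G$ be a cubic form.
\begin{enumerate}
\item If $G$ lies in no ideal of type $(l_1)$, $(l_1,l_2)^2$ or $(l_1,l_2,l_3)^3$, then $\ta(G)>1$.
\item If $G$ is not thin, then the projective hypersurface $\{G=0\}$ has minimal exponent $>\frac32$ at each of its double points of rank $1$ or $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first make an observation on a germ $\varphi=C+H+(\text{terms of order}\ge5)$, where $C$ and $H$ are forms of degrees $3$ and $4$:
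\begin{equation}\label{eobs}
\text{if }\ta(\varphi)\le\tfrac12,\text{ then } C=0,\text{ or there is } l \text{ with } l^2\mid C\text{ and }l\mid H.
\end{equation}
This is clear if there is at most one variable. Otherwise, if the conclusion fails, the restriction of $\varphi$ to a general plane has type $D_4$, $D_5$ or $E_6$. Its log canonical threshold is then $\frac23$, $\frac58$ or $\frac7{12}$, and (E3) applies.

Place a double point of rank $1$ or $2$ at $x_0=1$, with all other coordinates zero. Then
$$G\equiv x_0u^2+C(y)+uq(y)\qquad\text{or}\qquad G\equiv x_0uv+C(y)+uq_1(y)+vq_2(y),$$
up to terms free of $x_0$ that lie in $(u)^2$, respectively in $(u,v)^2$. By the Morse lemma the local equation is equivalent to $u^2+\varphi(y)$, respectively to $uv+\varphi(y)$. Here $\varphi$ is as above, with $H=-q^2/4$, respectively $H=-q_1q_2$.

1. Discarding superfluous variables, we can assume that the projective cubic has no triple point. The number $r$ of remaining variables is at least $4$, and $G$ is irreducible.

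The cubic is normal. Indeed, an irreducible plane cubic has at most one singular point. So a component of the singular locus of codimension $1$ in the cubic would be linear, and we would have $G\in(l_1,l_2)^2$.

At a double point of rank $\ge3$ the minimal exponent is at least $\frac32$. At one of rank $2$ we have $\varphi\ne0$ by normality, so the exponent exceeds $1$. At one of rank $1$, the two alternatives in \eqref{eobs} would give $G\in(u)$ and $G\in(u,l)^2$; so again the exponent exceeds $1$.

Thus the projective cubic has canonical singularities. The blow-up of the affine cone at its vertex is a line bundle over the projective cubic, and the discrepancy is $r-4\ge0$. So the cone has canonical, hence rational, singularities.

2. At a point of rank $1$ we have $G\equiv C$ modulo $(u)$. So $C$ satisfies the hypothesis of assertion 1, and $\ta(\varphi)>1$ by (E3). At a point of rank $2$, the alternatives in \eqref{eobs} would give $G\in(u,v)$ or, if say $l\mid q_2$, that $G\in(u)+(v,l)^2$. So $\ta(\varphi)>\frac12$. In both cases we conclude by (E2).
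\end{proof}

\begin{proposition}\label{pblow}
Let $g$ be a germ of multiplicity $\ge3$ in $c\ge8$ variables, with $\ta(g)>\frac c3-\frac16$. Then $z^2+g$ has level $\le c-4$.
\end{proposition}
\begin{proof}
Write $g=G+g_4+g_5+\cdots$ in coordinates $x_1,\dots,x_c$, where $G$ is the cubic part.

\emph{Step 1: the shape of $g$.} The form $G$ is not thin. Otherwise we can take the $l_j$ to be coordinates. According to the type of the ideal, give them the weights $(\frac12,\frac12)$, $(\frac12,\frac38,\frac38)$ or $(\frac12,\frac13,\frac13,\frac13)$, and give the other coordinates the weight $\frac14$. Then (E4) gives $\ta(g)\le\frac{c+2}4\le\frac c3-\frac16$, a contradiction.

The projective cubic $\{G=0\}$ has at most one triple point. Otherwise $G$ would be independent of two coordinates, and the weights $(\frac14,\frac14,\frac13,\dots,\frac13)$ would contradict (E4).

If there is a triple point, choose coordinates so that $G=G(x_2,\dots,x_c)$. By (E4), some monomial of $g$ has weight $<1$ for the weights $(\frac16,\frac13,\dots,\frac13)$. So one of the following holds:
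\begin{itemize}
\item[(a)] there is no triple point;
\item[(b)] there is one, and $x_1^4$ occurs in $g$;
\item[(c)] there is one, $x_1^4$ does not occur, and $x_1^3x_j$ occurs for some $j\ge2$;
\item[(d)] there is one, none of these monomials occurs, and $x_1^5$ occurs.
\end{itemize}
We will prove the conclusion for every $g$ of multiplicity $3$ whose cubic part is not thin and which satisfies one of (a)--(d). The bound on $\ta(g)$ is not used again.

\emph{Step 2: a modification.} Blow up the origin in the space of the $x_j$, and let $s$ be a local equation of the exceptional divisor $\PP^{c-1}$. Write $g=s^3g'$. The equations $w^2+sg'=0$, with $z=sw$, define a double cover $\tilde X$ of the blow-up and a proper morphism $\mu:\tilde X\to\{z^2+g=0\}$.

The morphism $\mu$ is an isomorphism away from $0$, and its reduced fibre over $0$ is $\PP^{c-1}$. So $C_\mu[-1]\in w_{\ge-1}$, and it suffices to bound the level of $\tilde X$ at the points of this fibre.

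Work in a chart $x_1=s$, $x_j=su_j$. There $\tilde X$ is the quotient of the hypersurface
$$\zeta^2+\hat g(t,u)=0,\qquad \hat g=g'(t^2,u)=G(1,u)+t^2g_4(1,u)+t^4g_5(1,u)+\cdots$$
by the involution $(t,\zeta)\mapsto(-t,-\zeta)$, via $s=t^2$ and $w=t\zeta$. By Theorem \ref{tknown}(2), it suffices to show that $\zeta^2+\hat g$ has level $\le c-4$ at each of its singular points with $t=0$. Such a point has $\zeta=0$ and corresponds to a singular point of the projective cubic. Note that $\zeta^2+\hat g$ is a germ in $c+1$ variables.

\emph{Step 3: double points.} At a double point of rank $\ge3$ we can split twice. This leaves a germ in $c-3$ variables, which has level $\le c-4$.

At a double point of rank $1$ or $2$ we have $\ta(\zeta^2+\hat g)>2$, by Lemma \ref{lcubic}(2), (E2) and (E3). One splitting leaves a germ in $c-1$ variables with $\ta>1$, which has level $\le c-4$. In both cases we conclude by Lemma \ref{lsusp}(1). This settles case (a).

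\emph{Step 4: the triple point $u=0$.} In case (b), $\hat g$ is the sum of $G(u)$ and $t^2$ times a unit. So $\zeta^2+\hat g$ is equivalent to $\zeta^2+t^2+G(u)$. The germ $G(u)$ has $c-1$ variables, and $\ta(G)>1$ by Lemma \ref{lcubic}(1). Hence the level is $\le c-4$, and case (b) is settled.

In case (c), $\hat g$ has multiplicity $3$ and cubic part $G(u)+t^2l(u)$ with $l\ne0$. This form is not thin, since its restriction to $t=0$ is not. Its partial derivatives are linearly independent, so it has no triple point. Thus $\hat g$ falls under case (a).

In case (d), the cubic part of $\hat g$ is $G(u)$, and $t^4$ occurs in $\hat g$. Thus $\hat g$ falls under case (b).
\end{proof}

\begin{proposition}\label{phyper}
Let $\nu\ge1$, and let $f$ be a germ in $N$ variables, where $N\ge\nu+2$ and $N\equiv\nu\pmod 2$. Suppose that $\ta(f)>(N-\nu)/2$. Put $i=\max(\nu,3\nu-6)$. Then $\one_U\in w_{\ge1-i}$ for some neighbourhood $U$ of $0$ in $\{f=0\}$.
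\end{proposition}
\begin{proof}
By (E1) we can choose $U$ to be $m$-rational, where $m=(N-\nu)/2-1$. Note that $\dim U-2m-1=\nu$, and that the hypothesis on $\ta$ holds at every point of $U$. Smooth points cause no difficulty below, so we consider the germ of $f$ at a singular closed point of $U$.

Let $\rho$ be the rank of its Hessian. Using the weights $\frac12$ and $\frac13$ in (E4), we get $\ta(f)\le\frac N3+\frac\rho6$. Hence
\begin{equation}\label{erank}
\rho>N-3\nu.
\end{equation}
If $N>3\nu$, then $N\ge3\nu+2$ by parity. So we can split, and the resulting germ satisfies the hypotheses with the same $\nu$. After several splittings we reach a germ $f_0$ in $N_0\le3\nu$ variables.

Let $\nu=1$. Then $N_0=3$. By \eqref{ecostalk} and Lemma \ref{lsusp}(2), we can apply Proposition \ref{pweights}(3) to $U$.

Let $\nu=2$. Then $\{f_0=0\}$ has dimension $\le5$, so Proposition \ref{pweights}(1) applies to it with $i=2$. Since $w_{\ge-1}=\cA^1_1$, the germ $f_0$ has level $\le1$. By Lemma \ref{lsusp}(1), so does $f$. This is our claim.

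Let $\nu\ge3$. By Proposition \ref{pweights}(2) and Lemma \ref{lsusp}(1), it suffices to show that $f_0$ has level $\le3\nu-5$. If $N_0\le3\nu-2$, this holds because $\ta(f_0)>1$. If $N_0=3\nu$ and the Hessian of $f_0$ has rank $\ge2$, one more splitting reduces us to that case.

By \eqref{erank}, the only case left is that of $N_0=3\nu$ and rank $1$. Then $f_0$ is equivalent to $z^2+g$, where $g$ has multiplicity $\ge3$ and $c=3\nu-1\ge8$ variables. By (E2), $\ta(g)>\nu-\frac12=\frac c3-\frac16$. So Proposition \ref{pblow} applies.
\end{proof}

\subsection{The vanishing theorem}

We first compare $K$ with $KH$. The relation between $K$-regularity and higher Du Bois singularities is due to Shen \cite{she}; we include a proof of the case we need.

\begin{lemma}\label{lkkh}
If $X$ is an $m$-rational local complete intersection, then $K_{-i}(X)\to KH_{-i}(X)$ is injective for $i\ge n-2m-1$.
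\end{lemma}
\begin{proof}
Let $L^p$ be the $p$-th derived exterior power of the cotangent complex of $X/\C$, and put $\mathcal E^p=\Cone(L^p\to\DB^p_X)$. By \cite{chsw} and \cite[Theorem 1.6]{chw}, the fibre of $K(X)\to KH(X)$ is the cofibre of the map from cyclic homology over $\Q$ to its $cdh$-sheafification.

The $cdh$-sheafification of $L^p$ is $\DB_X^p$ \cite{hj}. Filter cyclic homology by Hochschild homology, use the Hodge decomposition, and compare forms over $\Q$ with forms over $\C$. This gives a filtration of the cofibre, finite in each degree, whose graded pieces are sums of complexes $R\Gamma(X,\mathcal E^p)[p+k]$ with $k\ge0$. So it suffices to show that $H^q(X,\mathcal E^p)=0$ for $q-p\ge n-2m-1$.

For $p\le m$ we have $L^p\cong\Omega_X^p$, since the singular locus has codimension greater than $p$. Hence $\mathcal E^p=0$. For $p>m$ we have $q\ge n-m$, so it suffices to prove that
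\begin{equation}\label{esupp}
\dim\operatorname{Supp}\cH^j(\mathcal E^p)\le n-m-1-j\quad\text{for all } j\text{ and }p.
\end{equation}
For $j\le0$ this follows from the bound on the singular locus.

For $j\ge1$ we have $\cH^j(\mathcal E^p)=\cH^j(\DB_X^p)$, and we use only that these sheaves vanish for $p\le m$. They also vanish for $j+p>n$, by Steenbrink's theorem \cite{ste}. This gives \eqref{esupp} for $j\ge n-m$.

For the other $j$ we argue locally, by induction on $n$. A general hyperplane section $H$ has the same vanishing property, and there are triangles $\DB_H^{p-1}(-H)\to\DB_X^p|_H\to\DB_H^p$; see \cite{svv}. So the support in \eqref{esupp} meets $H$ in dimension at most $n-m-2-j$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lkkh} and Theorem \ref{tknown}(4), it suffices to prove that $\one_X\in w_{\ge1-i}$ for $i=\max(\nu,n-3)$ and for $i=\max(\nu,3\nu-6)$. The first statement is Proposition \ref{pweights}(1).

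The second statement is local, by Lemma \ref{lgen}(4). So let $X$ be defined by $f_1,\dots,f_r$ in a smooth variety $Y$ of dimension $n+r$. Consider the hypersurface
$$W=\{y_1f_1+\dots+y_rf_r=0\}\subset Y\times\PP^{r-1}.$$
By \cite[Theorem 1.1]{cdmo} and \cite{cdm1}, $X$ is $m$-rational if and only if the minimal exponent of $W$ exceeds $m+r$ at every point. The ambient dimension is $N=n+2r-1$, and $m+r=(N-\nu)/2$. So Proposition \ref{phyper} gives $\one_W\in w_{\ge1-i}$.

Let $p:W\to Y$ be the projection. It is a $\PP^{r-2}$-bundle over $Y\setminus X$ and a $\PP^{r-1}$-bundle over $X$. Hence the powers of the hyperplane class give a triangle
$$\bigoplus_{j=0}^{r-2}\one_Y\{-j\}\to p_*\one_W\to\one_X\{1-r\}.$$
Its first term lies in $w_{\ge0}$ and its second in $w_{\ge1-i}$. Therefore $\one_X\in w_{\ge1-i}$.

Finally, $3\nu-6\le\nu$ when $n-2m\le4$, and $n-3\le\nu$ when $m\le1$. If $n\le8$, one of these two conditions holds.
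\end{proof}

\begin{rema}
1. Proposition \ref{pweights}(1) does not use the equations of $X$. So $KH_{-i}(X)_\Q=0$ for $i\ge n-3$ whenever $X$ is of klt type, satisfies $D_1$, and has dimension $n\ge4$. This is the range conjectured in \cite{bps} under condition $D_1$.

2. The bound $\one_X\in w_{\ge1-i}$ is stronger than the vanishing of $KH_{-i}(X)_\Q$. It gives $\Hom(M,\one_X\{r\}[i])=0$ for every $M\in w_{\le0}$. In particular, the same vanishing holds for $KH$ with supports in any closed subset of $X$.

3. Only motives of curves are allowed for $P$ in Lemma \ref{lsplit}, because the nilpotence used there is not known for motives of surfaces. This is what limits the range in Proposition \ref{pweights}.
\end{rema}

\end{document}
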